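\documentclass{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{main}{Main theorem}

\def\t{\otimes}
\def\KK{\mathbb{K}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathcal{H}}
\def\HHo{\overline{\mathcal{H}}}
\def\Uo{\overline{U}}
\def\DDo{\overline{\Delta}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fq{\mathfrak{q}}
\def\fs{\mathfrak{s}}

\begin{document}

\title[Right-sided Hopf algebras and Milnor's problem]{Right-sided Hopf algebras and the universality of Milnor's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loday and Ronco identified the right-sided combinatorial Hopf algebras with brace algebras and with pre-Lie algebras. We ask which Hopf algebras can be made right-sided by a change of generators, and we show that this question contains the solvability of every system of polynomial equations. In the cocommutative context the result applies to Milnor's problem. To any system we attach a solvable Lie algebra which has a complete pre-Lie product over a field of characteristic zero if and only if the system has a solution in that field. Hence deciding whether a solvable Lie group acts simply transitively by affine maps is complete for the existential theory of the reals, and every semi-algebraic set is the locus of such groups in a linear family. In the associative context right-sidedness is undecidable over the integers.
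\end{abstract}

\maketitle

\section*{Introduction}

The coproduct of a tree in the Connes--Kreimer algebra \cite{CK} has forests on the left, but single trees on the right. Loday and Ronco \cite{LR} call \emph{right-sided} a free Hopf algebra given with generators of this kind. They prove that, after dualization, such objects are the same as brace algebras in the associative context, and the same as pre-Lie algebras in the commutative context. Their theorems start from a given system of generators. Joni and Rota \cite{JR} put forward the problem of improving a given basis, and in that spirit one would like to know for which Hopf algebras right-sided generators \emph{exist}.

Let us look at a small example. Take the free associative algebra on $x,y,z$, with $x$ and $y$ primitive of degree $1$ and
$$\Delta(z)=z\t 1+1\t z+[x,y]\t [x,[x,y]].$$
Subtracting a product from $z$ exchanges the two factors of the last term, up to sign. This does not help, since both are decomposable, and we will see that no homogeneous change of generators helps. Now add primitive generators in degrees $2$ and $3$. They can be modified by multiples of the two commutators, and the coefficient of the offending term becomes a quadratic function of these multiples. In this way arbitrary equations enter the problem.

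The commutative context in characteristic zero is more delicate, because there a nonzero primitive element is never decomposable. It is also the classical case. By \cite{LR, OG}, the enveloping algebra of a Lie algebra is right-sided exactly when the bracket is the commutator of a pre-Lie product. Over $\RR$, the \emph{complete} pre-Lie products describe the simply transitive affine actions of the simply connected group. Auslander \cite{Auslander} proved that a group with such an action is solvable, and Milnor \cite{Milnor} asked whether all simply connected solvable Lie groups occur. Scheuneman \cite{Scheuneman} had treated the 3-step nilpotent groups. Benoist \cite{Benoist} found a counterexample, and Burde and Grunewald \cite{BG} found families of them. There remained the problem of recognizing the groups which do occur, see the survey \cite{Burde}. We determine the exact difficulty of this problem.

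\begin{main}
Let $F$ be a finite system of polynomial equations with coefficients in a field $\KK_0$ of characteristic zero. There is a finite dimensional $\ZZ$-graded nilpotent Lie algebra $\fn_F$ over $\KK_0$, of class at most $22$, with the following property. Let $\fs_F=\KK_0t\ltimes\fn_F$, where $t$ acts as the degree derivation. For any field $\KK\supset\KK_0$ these assertions are equivalent:

(a) $F$ has a solution in $\KK$,

(b) $\fn_F\t\KK$ has a homogeneous pre-Lie product, that is, its enveloping algebra is right-sided as a graded Hopf algebra,

(c) $\fs_F\t\KK$ has a complete pre-Lie product.
\end{main}

The construction is explicit. For quadratic equations the dimension of $\fs_F$ grows linearly with the number of unknowns and equations. So Milnor's problem is universal in the sense made familiar by Mn\"ev \cite{Mnev}: a criterion which recognizes the simply transitive affine groups from their structure constants decides whether an arbitrary real algebraic set is empty. To our knowledge no hardness result for this problem was available. The proof does not rely on the earlier counterexamples, and it needs no machine computation.

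The answer to our question in the various contexts is the following. The word ``universal'' means that every system of equations is encoded.

\medskip
\centerline{
\begin{tabular}{|c|c|c||c|c|}
\hline
context & ground ring & degrees & right-sidedness & see \\
\hline\hline
associative & any & positive & universal & \ref{thm:free} \\
\hline
commutative & characteristic $p$ & positive & universal & \ref{thm:free} \\
\hline
commutative & field $\supset\QQ$ & positive & automatic (classical) & \ref{dynkin} \\
\hline
commutative & field $\supset\QQ$ & in $\ZZ$ & universal & \ref{thm:main} \\
\hline
\end{tabular}}
\medskip

Section 1 collects the facts that we need on pre-Lie algebras. Section 2 treats the first two lines of the table, which are elementary. Section 3 constructs a substitute, in characteristic zero, for decomposable primitive elements. Section 4 proves the main theorem. Its consequences are listed in section 5, and section 6 says what is left open.

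\medskip
\noindent{\bf Notation.} The augmentation ideal of a Hopf algebra $\HH$ is $\HHo$, and its reduced coproduct is $\DDo$. We write $\Uo(\fa)$ for the augmentation ideal of the enveloping algebra $U(\fa)$. Gradings carry no signs. Outside section 2, $\KK$ is a field of characteristic zero and Lie algebras are finite dimensional.

\section{Prerequisites: pre-Lie algebras and systems of equations}

\subsection{Pre-Lie products}\label{preLie}
A \emph{pre-Lie product} on a Lie algebra $\fa$ is a bilinear operation $\circ$ such that
$$x\circ y-y\circ x=[x,y],\qquad (m\circ x)\circ y-(m\circ y)\circ x=m\circ[x,y].$$
These relations say that $\KK o\oplus\fa$ is a right $\fa$-module for $o\cdot x=x$ and $m\cdot x=m\circ x$. Conversely, let $o$ be a vector in a right $\fa$-module, and suppose that $x\mapsto o\cdot x$ is a bijection of $\fa$ onto a submodule. Then the formula $o\cdot(x\circ y)=(o\cdot x)\cdot y$ defines a pre-Lie product.

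The product is \emph{complete} if the operator $L_m:x\mapsto m\circ x$ is nilpotent for every $m\in\fa$. We quote two classical facts, which serve only in the applications; see \cite{Helmstetter, Segal, Burde}, where left and right are exchanged. First, a pre-Lie product is complete if and only if all the $L_m$ have trace zero. Second, a simply connected real Lie group has a simply transitive affine action, equivalently a complete left-invariant affine structure, if and only if its Lie algebra has a complete pre-Lie product.

\subsection{Positive gradings}\label{dynkin}
If $\fa$ is graded by positive integers, then
$$x\circ y=\frac{\deg x}{\deg x+\deg y}\,[x,y]$$
is a homogeneous pre-Lie product. It is obtained from $o\cdot x=(\deg x)\,x$ and $m\cdot x=[m,x]$. This classical construction (cf.\ \cite{Burde}), together with \cite{LR, OG}, gives the third line of the table.

\begin{lemma}\label{semidirect}
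Let $\fa\ltimes\fb$ be a semi-direct product of Lie algebras. Suppose that $\fa$ and $\fb$ have complete pre-Lie products, and that $\fa$ acts by derivations of the product of $\fb$. Then
$$(a+b)\circ(a'+b'):=a\circ a'+b\circ b'+[b,a']$$
is a complete pre-Lie product on $\fa\ltimes\fb$.
\end{lemma}

\begin{proof}
The commutator is the given bracket. For $m\in\fa$ the second relation of \ref{preLie} reduces to the same relation in $\fa$. Let $m\in\fb$. For $x,y\in\fb$ the relation holds by hypothesis, and for $x,y\in\fa$ it is the Jacobi identity. For $x\in\fb$ and $y\in\fa$ it reads $[m\circ x,y]-[m,y]\circ x=m\circ[x,y]$, which is the derivation property. Finally $L_{a+b}$ is block triangular, with diagonal blocks $L_a$ on $\fa$ and $L_b$ on $\fb$.
\end{proof}

\subsection{Graded complements}
Let $\fa$ be a $\ZZ$-graded Lie algebra. A \emph{graded complement} is a graded right ideal $I$ of $U(\fa)$ such that $\Uo(\fa)=\fa\oplus I$. A homogeneous pre-Lie product provides one, namely the annihilator of $o$. The correspondence between pre-Lie products and such ideals is studied by Foissy \cite{Foissy}. The next lemma is the usual change of base point for complete structures, compare \cite{Auslander, Gichev}.

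\begin{lemma}\label{basepoint}
Let $\fs$ be a $\ZZ$-graded Lie algebra containing an element $t$ such that $[t,x]=(\deg x)\,x$ for homogeneous $x$. If $\fs$ has a complete pre-Lie product, homogeneous or not, then it has a graded complement.
\end{lemma}

\begin{proof}
Consider the module $M=\KK o\oplus\fs$. Since $t$ acts by zero on $M/\fs$, the generalized kernel of $t$ contains a vector $o'=o+m$ with $m\in\fs$. The map $x\mapsto o'\cdot x=x+L_m(x)$ is a bijection of $\fs$, because $L_m$ is nilpotent. As $o'\cdot\Uo(\fs)\subset\fs$, the right ideal $I=\{u\in\Uo(\fs)\mid o'\cdot u=0\}$ is complementary to $\fs$.

If $u$ has degree $\alpha$, then $u(t+\alpha)=tu$. So $o'\cdot u(t+\alpha)^k=o'\cdot t^ku=0$ for large $k$. Elements of different degrees therefore send $o'$ into different generalized eigenspaces of $t$, and $I$ is graded.
\end{proof}

\subsection{Systems of equations}\label{systems}
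By introducing new unknowns for products, we may assume that the system $F$ consists of equations $f(X_1,\ldots,X_d)=0$ of degree at most two. Let $E$ be the free module with basis $e_0,\ldots,e_d$, and let $E_0$ be the span of $e_1,\ldots,e_d$. For each equation choose a bilinear form on $E$ whose value at $(\xi,\xi)$ is $f(\xi_1,\ldots,\xi_d)$ when $\xi_0=1$. Add the $d$ forms $\xi_0\eta_i-\xi_i\eta_0$. Together these forms are the components
$$B_s(\xi,\eta)=\sum_{i,j=0}^d B_s^{ij}\,\xi_i\eta_j,\qquad 1\leq s\leq r,$$
of a bilinear map $B:E\times E\to Z$, with $Z$ free of rank $r$. After any extension of scalars:

\smallskip
\noindent{\bf (B)} for $\xi,\eta\in e_0+E_0$, one has $B(\xi,\eta)=0$ if and only if $\xi=\eta$ and $(\xi_1,\ldots,\xi_d)$ is a solution of $F$.

\section{Free Hopf algebras with positive gradings}

In this section the ground ring is any commutative ring. Let $\HH$ be a connected graded Hopf algebra which is free-associative (resp.\ free-commutative). We say that $\HH$ is \emph{right-sided} if there is a graded submodule $C\subset\HHo$ such that $T(C)\to\HH$ (resp.\ $S(C)\to\HH$) is an isomorphism and $\DDo(C)\subset\HHo\t C$.

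\subsection{The Hopf algebra $\HH_F$}
In the associative context we start with two primitive generators $x,y$ of degree $1$, and we put
$$a_0=[x,y],\qquad b_0=[x,[x,y]].$$
In the commutative context we assume that a prime $p$ is zero in the ground ring. We start with one primitive generator $x$ of degree $1$, and we put $a_0=x^p$, $b_0=x^{p^2}$. In both cases $a_0$ and $b_0$ are primitive, decomposable and of different degrees.

We adjoin freely primitive generators $a_1,\ldots,a_d$ of degree $\deg a_0$, primitive generators $b_1,\ldots,b_d$ of degree $\deg b_0$, and generators $z_1,\ldots,z_r$ of degree $\deg a_0+\deg b_0$ with
$$\DDo(z_s)=\sum_{i,j=0}^dB_s^{ij}\,a_i\t b_j.$$
The coproduct is coassociative because all the $a_i$ and $b_j$ are primitive. We obtain a connected graded Hopf algebra $\HH_F$.

\begin{thm}\label{thm:free}
In both contexts, and for any commutative algebra $\KK$ over the ground ring, $\HH_F\t\KK$ is right-sided if and only if $F$ has a solution in $\KK$.
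\end{thm}

\begin{proof}
Write $\HH=\HH_F\t\KK$. Let $\xi\in e_0+E_0$ be a solution. For $i\geq1$ put $a_i'=a_i-\xi_ia_0$ and $b_i'=b_i-\xi_ib_0$. Then
$$\DDo(z_s)=\sum_{i,j\geq1}B_s^{ij}\,a_i'\t b_j'+a_0\t v_s+u_s\t b_0+B_s(\xi,\xi)\,a_0\t b_0,$$
where $u_s$ is a linear combination of the $a_i'$ and $v_s$ is a linear combination of the $b_j'$. The last term vanishes. Replacing $z_s$ by $z_s'=z_s-u_sb_0$ replaces $u_s\t b_0$ by $-b_0\t u_s$. Hence the generators of degree $1$, together with the $a_i'$, $b_j'$ and $z_s'$, span a module $C$ as required.

Conversely let $C$ be given, so that $\HH=\KK1\oplus C\oplus\HHo^2$. Each of $a_0,b_0\in\HHo^2$ contains a monomial with coefficient $1$. So there are linear forms $\alpha$ and $\beta$ on $\HH$, concentrated in degrees $\deg a_0$ and $\deg b_0$, which vanish on $C$ and satisfy $\alpha(a_0)=\beta(b_0)=1$. Consider
$$\gamma=(\alpha\t\beta-\beta\t\alpha)\Delta.$$
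This form vanishes on $C$, since $\DDo(C)\subset\HHo\t C$. It vanishes also on the decomposable elements of degree $\deg z_s$, since they lie in the cocommutative subalgebra generated by the primitive generators. Therefore
$$0=\gamma(z_s)=\sum_{i,j}B_s^{ij}\,\alpha(a_i)\beta(b_j)$$
for all $s$, and (B) gives a solution of $F$.
\end{proof}

\section{A central element which is a sum of commutators}\label{s:gadget}

We construct a fixed graded Lie algebra $\fg$ over $\QQ$ with a central element $z$. In $U(\fg)$ this element is a sum of commutators of quadratic elements whose degrees do not occur in $\fg$. These quadratic elements will play the role of $a_0$ and $b_0$.

The Lie algebra $\fg$ is a central extension of the type studied by Kassel and Loday \cite{KL}. The identity comes from a closed $1$-form which is not exact on a local Artinian algebra; this failure of the Poincar\'e lemma goes back to Reiffen \cite{Reiffen}. We carry out all the computations directly.

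\subsection{A local algebra}\label{localalg}
In $\QQ[x,y,w]$ consider the monomials
$$\mu_1=x^8yw,\qquad \mu_2=x^3y^3w,\qquad \mu_3=xy^8w^2.$$
Let $\tau$ be the linear form equal to $1$ on them and to $0$ on all other monomials. Let $A$ be the quotient of $\QQ[x,y,w]$ by the ideal of those $a$ such that $\tau(ab)=0$ for all $b$. Then $A=\QQ1\oplus J$, where $J$ is the ideal generated by $x,y,w$, and $J^{12}=0$.

The monomials $\mu_i/xy$ are $x^7w$, $x^2y^2w$, $y^7w^2$, and the monomials $\mu_i/xw$ are $x^7y$, $x^2y^3$, $y^8w$. Each of them divides $\mu_j$ only for $j=i$. Thus $\tau(b\,\mu_i/xy)$ is the coefficient of $xy$ in $b$, whatever $i$ is, and similarly for $xw$. Consequently,
\begin{equation}\label{eq:same}
\text{the classes of $\mu_i/xy$ and of $\mu_i/xw$ in $A$ do not depend on $i$.}
\end{equation}

The derivation $\partial=2x\partial_x+5y\partial_y-21w\partial_w$ is diagonal on monomials and kills each $\mu_i$. So $\tau\partial=0$, and $\partial$ descends to $A$.

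\subsection{The Lie algebra $\fg$}
Put $\fg=M_4(J)\oplus\QQ z$, with $z$ central and
$$[X\t a,Y\t b]=[X,Y]\t ab+\mathrm{tr}(XY)\,\tau(a\,\partial b)\,z.$$
The last term is a $2$-cocycle, because $\mathrm{tr}(XY)\tau(ab)$ is an invariant symmetric form for which the derivation $\partial$ is skew. We write $E_{ij}(a)$ for $E_{ij}\t a$.

Let $(d_1,d_2,d_3,d_4)=(0,1,3,9)$. We grade $\fg$ by $\deg E_{ij}(a)=d_i-d_j$ and $\deg z=0$. The degrees occurring in $\fg$ are $0,\pm1,\pm2,\pm3,\pm6,\pm8,\pm9$. For distinct $i,j,k,l$, the degree of a product $E_{ij}(a)E_{kl}(b)\in U(\fg)$ belongs to
$$\Sigma=\{\pm5,\pm7,\pm11\}.$$
In particular it does not occur in $\fg$.

\begin{prop}\label{commutators}
In $U(\fg)$, the element $z$ is a linear combination of commutators $[p,q]$, where $p$ and $q$ are homogeneous with degrees in $\Sigma$.
\end{prop}

\begin{proof}
Let $\equiv$ denote congruence modulo the span of these commutators. All sums below run over the $24$ orderings $(i,j,k,l)$ of $\{1,2,3,4\}$. For $a,b,c\in J$ define
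$$\varphi(a,b,1)=\sum E_{ij}(a)E_{ji}(b),\qquad \varphi(a,b,c)=-\sum E_{ij}(a)E_{ki}(c)E_{jk}(b).$$
This gives a trilinear map $\varphi:J\times J\times A\to U(\fg)$. We claim that, for $a,a',b\in J$ and $c\in A$,
\begin{equation}\label{eq:cocycle}
\varphi(aa',b,c)-\varphi(a,a'b,c)+\varphi(a,a',bc)-\varphi(a',b,ca)\equiv0.
\end{equation}

For $c=1$, put $X=E_{ij}(a)$, $Y=E_{jk}(a')$, $V=E_{ki}(b)$. After relabelling the indices, the left-hand side is the sum of the terms
$$[X,Y]V-X[Y,V]-XVY+YXV,$$
and each of them is zero.

For $c\in J$, put $X=E_{ij}(a)$, $Y=E_{jk}(a')$, $V=E_{kl}(b)$, $W=E_{li}(c)$. The left-hand side is minus the sum of the terms
$$[X,Y]WV-XW[Y,V]+X[V,W]Y-Y[W,X]V=X[Y,W]V+XVWY-YWXV.$$
Since $Y$ and $W$ commute, this equals $[XV,YW]$. Both $XV$ and $YW$ have their degree in $\Sigma$, so \eqref{eq:cocycle} is proved.

Next we antisymmetrize, as one does for a Hochschild $2$-cocycle of a commutative algebra. Let $\psi(a,b,c)=\varphi(a,b,c)-\varphi(b,a,c)$. Add the relations \eqref{eq:cocycle} for the triples $(a,a',b)$ and $(b,a,a')$, and subtract the relation for $(a,b,a')$. The result is the Leibniz rule
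\begin{equation}\label{eq:leibniz}
\psi(aa',b,c)\equiv\psi(a,b,a'c)+\psi(a',b,ac).
\end{equation}
Moreover the diagonal matrices cancel in
$$\psi(a,b,1)=\sum[E_{ij}(a),E_{ji}(b)]=24\,\tau(a\,\partial b)\,z.$$

Take $a=\mu_i/x$ and $b=x$, so that $\psi(a,b,1)=48z$. We expand this element by \eqref{eq:leibniz}, using $\psi(x,x,c)=0$. By \eqref{eq:same}, the elements $P=\psi(y,x,\mu_i/xy)$ and $Q=\psi(w,x,\mu_i/xw)$ do not depend on $i$. Reading off the exponents of $y$ and $w$ in $\mu_1,\mu_2,\mu_3$, we get
$$48z\equiv P+Q,\qquad 48z\equiv3P+Q,\qquad 48z\equiv8P+2Q.$$
Three times the second relation, minus the other two, gives $48z\equiv0$.
\end{proof}

\subsection{The Lie algebra $\fh$}\label{defh}
Proposition \ref{commutators} shows that $\fg$ has no graded complement, since such an ideal would contain every $p$ and $q$, hence $z$. We now remove this obstruction by adding elements which commute with $\fg$.

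Filter $\fg$ by $\fg^k=M_4(J^k)\oplus\QQ z$ for $1\leq k\leq11$, and $\fg^k=0$ for $k\geq12$. Then $[\fg^k,\fg^l]\subset\fg^{k+l}$. Let $U^k\subset\Uo(\fg)$ be the ideal spanned by the products of total filtration at least $k$. By the Poincar\'e--Birkhoff--Witt theorem, applied to a basis adapted to the filtration, $\fg\cap U^{12}=0$. So $\fg$ embeds in the finite dimensional graded nilpotent algebra
$$R=\Uo(\fg)/U^{12}.$$
Let $R^k$ be the image of $U^k$. The projection $\fg\to M_4(J)$ extends to a graded morphism of associative algebras $\rho:R\to M_4(J)$, and $\rho(R^k)\subset M_4(J^k)$.

We let $\fh$ be the kernel of $\rho$, endowed with the \emph{opposite} bracket $[h,h']=h'h-hh'$. It is a graded nilpotent Lie algebra, filtered by the spaces $\fh\cap R^k$, and $z$ is a nonzero central element of it. As vector spaces, $R=\fg+\fh$ and $\fg\cap\fh=\QQ z$.

\begin{lemma}\label{repair}
The central product $\fq=(\fg\times\fh)/\QQ(z,-z)$ has a complete homogeneous pre-Lie product.
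\end{lemma}

\begin{proof}
The formula $u\cdot(g,h)=ug+hu$ makes $\QQ1\oplus R$ into a graded right module over $\fg\times\fh$, on which $(z,-z)$ acts by zero. The map $(g,h)\mapsto1\cdot(g,h)=g+h$ is a bijection $\fq\to R$. By \ref{preLie} we get a homogeneous pre-Lie product on $\fq$.

Identify $\fq$ with $R$. An element $v\in R^k$ is the sum of $g=\rho(v)\in M_4(J^k)\subset R^k$ and of $h=v-g\in\fh\cap R^k$. So $u\circ v=ug+hu$ lies in $R^{k+1}$ for all $u\in R$, and $L_u$ is nilpotent.
\end{proof}

\section{Cocommutative Hopf algebras and Milnor's problem}

We extend the scalars of section \ref{s:gadget} to $\KK_0$, and we encode $F$ by the map $B$ of \ref{systems}. The Lie algebra $\fn_F$ will be an extension of two copies of $\fq$. A solution of $F$ splits this extension. In the other direction, Proposition \ref{commutators} forces a graded complement to lift two particular elements to commuting ones, and such a lift yields a solution.

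\subsection{The extension $\fm$}\label{defm}
Fix an integer $L>11$ larger than the absolute values of all the degrees occurring in $\fh$. Let $\fg',\fh',\fq',z'$ be second copies of $\fg,\fh,\fq,z$, with all degrees multiplied by $L$. Denote by $D$ the degree derivation of $\fh$ and of $\fh'$. The space
$$N^+=(\fh\t E)\oplus(\fh'\t E)\oplus(\fh\t\fh'\t Z)$$
is a Lie algebra of class at most two, whose only nonzero brackets are, up to antisymmetry,
$$[h\t\xi,\,h'\t\eta]=h\t h'\t B(\xi,\eta),\qquad h\in\fh,\ h'\in\fh'.$$
The adjoint actions on the tensor factors $\fh$ and $\fh'$ give an action of $\fh\times\fh'$ on $N^+$ by derivations. Put $\fm^+=(\fh\times\fh')\ltimes N^+$. It is graded, with $E$ and $Z$ in degree zero. The filtrations of $\fh$ and $\fh'$ induce a filtration of $\fm^+$ with indices $1,\ldots,22$ which is compatible with the bracket. So $\fm^+$ is nilpotent of class at most $22$.

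The subspace
$$N=(\fh\t E_0)\oplus(\fh'\t E_0)\oplus(\fh\t\fh'\t Z)$$
is an ideal of $\fm^+$. Since $D$ is a derivation, the elements
$$h+Dh\t e_0+h'+Dh'\t e_0,\qquad h\in\fh,\ h'\in\fh',$$
form a subalgebra of $\fm^+/N$, isomorphic to $\fh\times\fh'$. We let $\fm$ be its inverse image in $\fm^+$. Thus we have an extension of graded Lie algebras
$$0\to N\to\fm\to\fh\times\fh'\to0.$$
As $Dz=Dz'=0$, the elements $z$ and $z'$ of $\fh\times\fh'\subset\fm^+$ belong to $\fm$. They are central in it.

\subsection{The Lie algebras $\fn_F$ and $\fs_F$}\label{defn}
Define
$$\fn_F=(\fg\times\fg'\times\fm)\big/\big\langle(z,0,-z),\ (0,z',-z')\big\rangle,\qquad \fs_F=\KK_0t\ltimes\fn_F,$$
where $t$ has degree zero and acts as the degree derivation. The three factors embed in $\fn_F$ and commute with one another. So $\fn_F$ has class at most $22$. The subspace $N$ is an ideal, and $\fn_F/N=\fq\times\fq'$.

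Since $\fg$ and $\fh$ do not depend on $F$, the dimension of $\fs_F$ is an affine function of $d$ and $r$. The structure constants are affine functions, with rational coefficients, of the numbers $B_s^{ij}$. The construction commutes with extension of scalars.

\begin{thm}\label{thm:main}
For any field $\KK\supset\KK_0$ the following assertions are equivalent:

(a) $F$ has a solution in $\KK$,

(b) $\fn_F\t\KK$ has a homogeneous pre-Lie product,

(c) $\fs_F\t\KK$ has a complete pre-Lie product.
\end{thm}

\begin{proof}
We may assume that $\KK=\KK_0$.

\smallskip
\emph{(a) implies (b) and (c).} Let $\xi\in e_0+E_0$ satisfy $B(\xi,\xi)=0$. The maps
$$\sigma(h)=h+Dh\t\xi,\qquad \sigma'(h')=h'+Dh'\t\xi$$
are graded Lie morphisms from $\fh$ and $\fh'$ to $\fm$. Their images commute, because
$$[\sigma(h),\sigma'(h')]=Dh\t Dh'\t B(\xi,\xi)=0.$$
Moreover $\sigma(z)=z$ and $\sigma'(z')=z'$. Together with the inclusions of $\fg$ and $\fg'$, they define a graded Lie section of $\fn_F\to\fq\times\fq'$. Hence
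$$\fn_F\cong(\fq\times\fq')\ltimes N.$$

The first factor has a complete homogeneous pre-Lie product by Lemma \ref{repair}. As $N$ has class at most two, $\frac12[-,-]$ is a complete homogeneous pre-Lie product on it, and every derivation of $N$ is a derivation of this product. Lemma \ref{semidirect} gives a complete homogeneous pre-Lie product on $\fn_F$, whence (b). By homogeneity $t$ acts on it as a derivation. We apply Lemma \ref{semidirect} once more, with the zero product on $\KK t$, and obtain (c).

\smallskip
\emph{Each of (b) and (c) implies (a).} Let $\fa=\fn_F$ in case (b), and $\fa=\fs_F$ in case (c). Then $\fa$ has a graded complement $I$; in case (c) this is Lemma \ref{basepoint}. Let $\pi:\Uo(\fa)\to\fa$ be the projection with kernel $I$. It preserves degrees.

Call \emph{special} a homogeneous element of $U(\fg)$ with degree in $\Sigma$, or a homogeneous element of $U(\fg')$ with degree in $L\Sigma$. These degrees are nonzero and occur neither in $\fg$ nor in $\fg'$. So $\pi$ sends special elements into $\fm$, which commutes with $U(\fg)$ and $U(\fg')$. For special $p$ and $q$, the element
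$$[p-\pi(p),\,q-\pi(q)]=[p,q]+[\pi(p),\pi(q)]$$
belongs to $I$, since a right ideal is closed under commutators. Therefore
\begin{equation}\label{eq:anti}
\pi([p,q])=-[\pi(p),\pi(q)].
\end{equation}

By Proposition \ref{commutators} and \eqref{eq:anti}, the element $z=\pi(z)$ of $\fm$ is a linear combination of brackets $[\pi(p),\pi(q)]$ with $p,q\in U(\fg)$ special. The image of $z$ under the Lie morphism $\fm\to\fh$ is nonzero. Hence there is a special $p\in U(\fg)$ such that $s=\pi(p)$ has a nonzero image $h\in\fh$. In the same way there is a special $p'\in U(\fg')$ such that $s'=\pi(p')$ has a nonzero image $h'\in\fh'$. Since $p$ and $p'$ commute, \eqref{eq:anti} gives
$$[s,s']=0.$$

The degree of $s$ is not a multiple of $L$, so it does not occur in $\fh'$. The degree of $s'$ has absolute value at least $L$, so it does not occur in $\fh$. Thus, in $\fm^+$,
$$s=h+v+\zeta,\qquad s'=h'+v'+\zeta',$$
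with $v\in\fh\t E$, $v'\in\fh'\t E$ and $\zeta,\zeta'\in\fh\t\fh'\t Z$. By the definition of $\fm$, the coefficients of $e_0$ in $v$ and $v'$ are $Dh$ and $Dh'$. These are nonzero multiples of $h$ and $h'$. The relation $[s,s']=0$ becomes
\begin{equation}\label{eq:last}
[v,v']+[h,\zeta']-[h',\zeta]=0\qquad\text{in }\fh\t\fh'\t Z.
\end{equation}

We have $h\notin[h,\fh]$, for otherwise some inner derivation of the nilpotent Lie algebra $\fh$ would have a nonzero eigenvalue. So there is a linear form $\ell$ on $\fh$ with $\ell([h,\fh])=0$ and $\ell(Dh)=1$. Choose $\ell'$ on $\fh'$ in the same way. The vectors
$$\xi=(\ell\t\mathrm{id})(v),\qquad\eta=(\ell'\t\mathrm{id})(v')$$
belong to $e_0+E_0$. The map $\ell\t\ell'\t\mathrm{id}$ kills the last two terms of \eqref{eq:last} and sends the first one to $B(\xi,\eta)$. Hence $B(\xi,\eta)=0$, and $F$ has a solution by (B).
\end{proof}

\section{Examples}

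We now specialize the system $F$. Recall that $\exists\RR$ is the class of decision problems which reduce in polynomial time to the existential theory of the reals. It contains NP, and the solvability over $\RR$ of systems of quadratic equations with rational coefficients is complete for it \cite{SS}.

\begin{cor}\label{cor:ER}
Consider the problem of deciding, from the rational structure constants of a solvable Lie algebra, whether the corresponding simply connected Lie group has a simply transitive affine action. This problem is $\exists\RR$-complete. It remains so for Lie algebras with a nilpotent ideal of codimension one and class at most $22$.
\end{cor}

\begin{proof}
By the trace criterion of \ref{preLie}, the complete pre-Lie products on a Lie algebra of dimension $n$ are the solutions of $O(n^4)$ equations of degree at most two in $n^3$ unknowns. So the problem lies in $\exists\RR$. By \ref{defn}, the structure constants of $\fs_F$ are computed in polynomial time from a quadratic system $F$. Theorem \ref{thm:main} then gives the hardness.
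\end{proof}

\subsection{Fields of definition}
Take for $F$ the equation $f(X)=0$, where $f\in\QQ[X]$ is irreducible. The rational Lie algebra $\fs_F$ has a complete pre-Lie product over $\KK$ exactly when the number field $\QQ[X]/(f)$ embeds in $\KK$. For $f=X^2+1$ we obtain a real solvable Lie group which has no complete left-invariant affine structure, although its complexification has one. The inconsistent equation $1=0$ gives a counterexample to Milnor's question over every field of characteristic zero.

\subsection{Families of Lie groups}
Let $S\subset\RR^k$ be a semi-algebraic set. It is the projection, on the first $k$ coordinates, of the real zero set of a quadratic system. Add the equations $X_i=\lambda_i$ for $1\leq i\leq k$. We get solvable Lie brackets on a fixed vector space, depending affinely on $\lambda\in\RR^k$. The corresponding group has a simply transitive affine action \emph{if and only if $\lambda\in S$}. Conversely, the locus of such groups in any family of this kind is semi-algebraic, by the Tarski--Seidenberg theorem. So the possible loci are exactly the semi-algebraic sets.

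\subsection{Hilbert's tenth problem}
No algorithm decides whether a system of polynomial equations has a solution in $\ZZ$ \cite{Matiyasevich}. By Theorem \ref{thm:free}, no algorithm decides whether a connected graded Hopf structure on $\ZZ\langle x_1,\ldots,x_n\rangle$ is right-sided. By Theorem \ref{thm:main} and the proof of Corollary \ref{cor:ER}, the existence of a complete pre-Lie product on a rational solvable Lie algebra is decidable if and only if Hilbert's tenth problem over $\QQ$ is.

\subsection{Three generators}
For the equation $1=0$, with no unknown, the associative Hopf algebra $\HH_F$ is the example of the introduction. It is not right-sided over any nonzero ring. Over a field, its graded dual corresponds to a multibrace algebra of dimension three which no homogeneous change of cofree coordinates turns into a brace algebra.

\section{Variations}

\subsection{Dropping completeness}
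Completeness and the element $t$ enter the proof of ``(c) implies (a)'' only through Lemma \ref{basepoint}, which makes $\pi$ homogeneous. We have not proved universality for arbitrary pre-Lie products, nor for nilpotent Lie algebras taken without a grading. In those cases one would need another way to force $\pi(p)$ to commute with $\fg$ and $\fg'$.

\subsection{Free and cofree Hopf algebras}
The algebras $\HH_F$ are free, and we have imposed no cofreeness on their coalgebras. Several of the classical examples, such as the algebras of permutations and of planar binary trees, are both free and cofree, and they are right-sided \cite{LR}. We do not know whether every free and cofree connected graded Hopf algebra in characteristic zero is right-sided.

\end{document}
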